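\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\restr}{\upharpoonright}
\newcommand{\KM}{\mathit{KM}}
\newcommand{\Km}{\mathit{Km}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\eps}{\varepsilon}

\title{Compression of randomly generated streams\\ down to their a priori complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barmpalias and Lewis-Pye showed that every binary stream $X$ is computable from a Martin-L\"of random oracle, with $K(X\restr_n)+\log n$ oracle bits sufficing for the first $n$ bits of $X$. The limit for such codes is the smaller a priori complexity $\KM(X\restr_n)$. We determine how closely this limit can be approached when $X$ is printed by an arbitrary probabilistic machine, which may stall forever with positive probability. First, every such machine can be simulated exactly by one which, at each length, reads only $\KM(X\restr_n)+O(1)$ random bits, except with arbitrarily small probability. Hence Levin's conjecture, that monotone and a priori complexity agree up to a constant, is true in probability. Second, the conjecture is not true almost surely: some machine prints, with probability close to $1$, a stream along which the difference is unbounded. Third, almost surely the term $\log n$ above can be replaced by any computable, nondecreasing and unbounded function.
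\end{abstract}

\section{Introduction}

The coding theorem for finite strings says that a string generated by a probabilistic machine with probability $q$ has a program of length $-\log q+O(1)$. For streams, that is, infinite binary sequences, arithmetic coding gives a similar statement when the source is a computable measure. A general probabilistic machine is harder to handle. It may stop printing without ever saying so, and its probabilities can only be approximated from below. This article asks what remains of the coding theorem for the typical output of such a machine.

We write $x\preceq y$ if $x$ is a prefix of $y$, $\lambda$ for the empty string, and $K$ for prefix-free complexity. Logarithms are in base 2.

\begin{defi}[Sources]
A \emph{semimeasure} is a function $\mu$ from strings to $[0,1]$ with $\mu(x)\ge\mu(x0)+\mu(x1)$. A \emph{source} is a lower semicomputable semimeasure with $\mu(\lambda)=1$. Its \emph{limit measure} $\bar\mu$ on streams gives the cylinder of $x$ the mass $\lim_n\sum\{\mu(y): y\succeq x,\ |y|=n\}$.
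\end{defi}

By Zvonkin and Levin \cite{ZL}, the sources are exactly the output distributions of probabilistic machines, and some source $\M$ dominates every source up to a constant factor. The \emph{a priori complexity} of $x$ is $\KM(x)=-\log\M(x)$. A property holds for \emph{almost every stream} if its exceptions are $\bar\M$-null. Equivalently, every probabilistic machine prints an exception with probability $0$.

\begin{defi}[Oracle-use and samplers]
Let $\Phi$ be an oracle machine whose output on input $n$, if any, is a string of length $n$. The \emph{oracle-use} of a computation is the length of the shortest initial segment of the oracle that contains all queried positions. We call $\Phi$ a \emph{sampler} for $\mu$ if
\begin{itemize}
\item whenever $\Phi^Y(n+1)$ halts, $\Phi^Y(n)$ halts and outputs a prefix of it;
\item $\Pr_Y[\Phi^Y(|x|)=x]=\mu(x)$ for all $x$, where $Y$ is uniformly distributed.
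\end{itemize}
\end{defi}

A sampler needs at least $-\log\mu(x)\ge\KM(x)-O(1)$ oracle bits to print $x$. Our first theorem says that this bound can be met.

\begin{thm}\label{prob}
For every source $\mu$ and every $\eps>0$ there are a sampler $\Phi$ for $\mu$ and a constant $c$ such that, for all $n$,
\[
\Pr_Y\big[\Phi^Y(n)\text{ outputs a string $x$ with oracle-use greater than }\KM(x)+c\big]\le\eps .
\]
\end{thm}

A \emph{monotone machine} is a c.e.\ set of pairs $(p,x)$ of strings in which comparable first coordinates have comparable second coordinates. Fix an optimal one, $U$. We say that $p$ \emph{describes} $v$ if $(p,x)\in U$ for some $x\succeq v$. The \emph{monotone complexity} $\Km(v)$ is the least length of a description of $v$. Up to additive constants, $\KM\le\Km\le K$.

\begin{coro}\label{cor}
\textup{(a)} The difference between $\Km$ and $\KM$ is bounded in probability:
\[
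\lim_{c\to\infty}\ \sup_n\ \bar\M\{X:\Km(X\restr_n)-\KM(X\restr_n)>c\}=0 .
\]
\textup{(b)} Almost every stream $X$ is computable from a Martin-L\"of random oracle with oracle-use at most $\KM(X\restr_n)+O(1)$ for infinitely many $n$.
\end{coro}

The exceptional probability cannot be removed, even if each prefix may have a code of its own.

\begin{thm}\label{fail}
For every $\eps>0$ there is a probabilistic machine which, with probability at least $1-\eps$, prints an infinite stream $X$ such that
\[
\limsup_n\big(\Km(X\restr_n)-\KM(X\restr_n)\big)=\infty .
\]
\end{thm}

No computable rate of growth can be asserted in Theorem \ref{fail}, by part (b) of the next result.

\begin{thm}\label{slow}
Let $g$ be computable, nondecreasing and unbounded. For almost every stream $X$:
\begin{enumerate}
\item[\textup{(a)}] $X$ is computable from a Martin-L\"of random oracle with oracle-use at most $K(X\restr_n)+g(n)$ for all large $n$;
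\item[\textup{(b)}] $\Km(X\restr_n)\le\KM(X\restr_n)+g(n)$ for all large $n$.
\end{enumerate}
\end{thm}

In part (a), $K$ cannot be replaced by $\KM$, even for a computable source.

\begin{prop}\label{gran}
Let $P$ be the measure with independent bits whose $n$th bit is $1$ with probability $1/(n+1)$, and let $0\le\alpha<1$. For $P$-almost every $X$, no oracle computes $X$ with oracle-use $\KM(X\restr_n)+\alpha\log n+O(1)$ at all lengths.
\end{prop}

\textbf{The contribution compared with the state of the art.}
The main results are Theorems \ref{prob} and \ref{fail}. Together they settle Levin's conjecture for typical streams: it holds at each length with high probability, and it can fail along the stream as a whole. Theorem \ref{prob} is also a source coding theorem with constant redundancy for all probabilistic machines. The earlier results of that precision known to me require a computable measure.

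\begin{rem}[Dependence on $\eps$]
The sampler of Theorem \ref{prob} has finitely many parameters built in. They depend on $\mu$ and $\eps$, and the proof does not find them effectively.
\end{rem}

\textbf{Outline of the presentation.}
The rest of this section reviews earlier work. In \S\ref{tools} we develop the combinatorial tools, in \S\ref{proofs} we prove the results above, and in \S\ref{end} we list what remains unsettled.

\subsection{Monotone complexity and Levin's conjecture}

Levin \cite{Lev} proved that $\Km-\KM$ is bounded along every stream that is random for a computable measure, and conjectured that it is bounded on all strings. G\'acs \cite{Gacs} refuted the conjecture by means of a storage allocation game. Day \cite{Day} showed that for each $c<1$ the difference exceeds $c\log\log|x|$ for infinitely many $x$. Expositions are in \cite{DH,SUV}.

These counterexamples leave open whether the conjecture holds for almost every stream in the sense of a priori probability. As I recall, both this question and the bound in Theorem \ref{slow}(b) go back to \cite{Gacs}; see also \cite[\S4.5]{LV}. I know of no earlier answer to the question. I claim no novelty for that bound, whose proof is included because it takes only a few extra lines. Theorem \ref{fail} answers the question negatively, and shows that the hypothesis of a computable measure in Levin's theorem cannot be weakened to an arbitrary source.

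\subsection{Coding streams into random oracles}

Barmpalias and Lewis-Pye \cite{BLP} proved that every stream $X$ is computable from a Martin-L\"of random oracle with oracle-use $\min_{i\ge n}(K(X\restr_i)+\log i)$. They conjectured that the bound $K(X\restr_n)$ is not always achievable. Levin gave a different construction, for computable upper bounds on $K$, which is explained by Barmpalias and Shen \cite{BS}. For left-c.e.\ reals, Barmpalias and Downey \cite{BD} removed the logarithm by using Chaitin's $\Omega$ as the oracle. We also use $\Omega$, in the proof of Theorem \ref{slow}.

For computable distributions, sampling with nearly the minimal number of random bits is classical \cite{KY,HH}. The sampler that Zvonkin and Levin construct for a general source comes with no such bound, because it assembles the oracles for each string from many small intervals.

\subsection{Novelty and comparison with earlier work}

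\textbf{The size of the saving.}
The theorem of \cite{BLP} covers every stream, whereas ours cover typical ones. For those, the saving is substantial. Put $w_n=\sum_{|x|=n}2^{-K(x)}$. The strings of length $n$ with $K(x)\le\KM(x)+\log n$ have total $\M$-mass at most $nw_n$. Since $\sum_n w_n\le1$, the average of $nw_n$ over $n\le N$ tends to $0$. So at most lengths, $K(X\restr_n)+\log n$ exceeds the bound of Theorem \ref{prob} by at least $2\log n-O(1)$ with high probability.

\textbf{Recycling late probability.}
One can wait until all but a small part of the probability at a given length has appeared, and then apply arithmetic coding. This has to be done infinitely often, so discarding the late part each time may discard everything. We keep the late part, although its code space is badly fragmented. We then choose the next length so large that almost every string of that length fits into a single fragment. Thus the damage done in one step is repaired in the next.

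\textbf{Waiting without stalling.}
In the games of G\'acs and Day, the player waits for short descriptions to appear and wins if they never do. A probabilistic machine that waits forever prints only a finite string, so such a win is useless to it. The fireworks method \cite{RS} lets a machine wait only rarely, but here the opponent can afford to overspend on rare runs. We instead play many games at once and continue only a small fraction of them in each round. If this process stalls, the probability lost is much smaller than the probability on which we have won. Describing a machine by a flow of probability that may be delayed follows V'yugin \cite{Vyu}.

\section{Allocating and fragmenting the code space}\label{tools}

We identify oracles with points of $[0,1)$, and a string $p$ with a dyadic interval $[p]$ of length $2^{-|p|}$. The measure of a set $E$ is written $|E|$.

\subsection{Refining a labelling}

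A \emph{finite semimeasure of depth $n$} has dyadic rational values and vanishes on strings longer than $n$.

\begin{defi}[Labellings]
A \emph{labelling} $\Lambda$ divides an interval $J$ into finitely many half-open intervals with dyadic endpoints, its \emph{pieces}, and labels each piece with a string. We write $\Lambda[x]$ for the set of points whose label extends $x$. We say that $\Lambda$ \emph{realises} $\alpha$ if $|\Lambda[x]|=\alpha(x)$ for all $x$. A labelling $\Lambda'$ of $J$ \emph{refines} $\Lambda$ if $\Lambda[x]\subseteq\Lambda'[x]$ for all $x$.
\end{defi}

The empty set counts as an interval.

\begin{lem}[Refinement]\label{refine}
Let $\Lambda$ have $p$ pieces and realise a finite semimeasure $\alpha$ of depth $n$. Let $\alpha'\ge\alpha$ be a finite semimeasure of depth $n'>n$ with $\alpha'(\lambda)=\alpha(\lambda)$. One can effectively find a refinement $\Lambda'$ of $\Lambda$ which realises $\alpha'$, such that:
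\begin{enumerate}
\item[\textup{(i)}] if $|x|=n$ and $\Lambda[x]$ is an interval, then $\Lambda'[v]\cap\Lambda[x]$ is an interval for every $v\succeq x$;
\item[\textup{(ii)}] $\Lambda'[y]$ is an interval for all but at most $p+2^{n+1}$ strings $y$ of length $n'$.
\end{enumerate}
\end{lem}

\begin{proof}
First treat the nonempty strings $x$ of length at most $n$, shorter strings first. Among the points labelled exactly by the parent of $x$, take the leftmost ones, of total measure $\alpha'(x)-\alpha(x)$, and relabel them $x$. There are enough such points because $\alpha'$ is a semimeasure. Each string causes at most one cut, so there are now at most $p+2^{n+1}$ pieces.

Next fix $x$ of length $n$, and order the points now labelled $x$ as follows. The points of $\Lambda[x]$ come first and the newly added points come second, each group being ordered from left to right. Assign segments of this order recursively, starting with the whole order for $x$. If $v$ has been given a segment, give its first part, of measure $\alpha'(v0)$, to $v0$, and its next part, of measure $\alpha'(v1)$, to $v1$. Label each point by the longest string whose segment contains it. This defines $\Lambda'$.

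A segment meets $\Lambda[x]$ in a segment, which gives (i). The segments for strings of length $n'$ are disjoint. One of them can fail to be an interval only if it runs across the junction of two consecutive pieces in the order, and each junction lies inside at most one of them. This gives (ii).
\end{proof}

The point of (ii) is that its bound does not depend on $n'$ or $\alpha'$.

\subsection{A finite game}

Let $D(v)$ be the union of the intervals $[p]$ over all descriptions $p$ of $v$. These sets decrease along branches and are disjoint for incomparable strings. The following is a form of the game of G\'acs and Day. Its conclusion is theirs in substance, and we give a short strategy to keep the article self-contained.

\begin{defi}[Games]
A game has a \emph{root} $y$ and a \emph{unit} $u$, which is an integer power of $2$. We place \emph{tokens}, one at a time, at pairwise incomparable extensions of $y$.

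Suppose that a token is placed at $z$. For $y\preceq v\preceq z$, let $j(v)$ be the number of tokens of the game placed so far at extensions of $v$. The token is \emph{answered} once the enumeration of $U$ has shown, for each such $v$, a description $p$ of $v$ with $2^{-|p|}\ge j(v)u$.

A token may be placed only after its predecessor is answered. The game is \emph{completed} when all its tokens have been placed and answered.
\end{defi}

\begin{lem}[Forcing wasted space]\label{game}
For each $d\ge0$ there are a power of two $R_d$ and a strategy with $R_d$ tokens which, if completed, produces a finite union of rational intervals $E\subseteq D(y)$ with
\[
|E|=(1+d/8)\,R_d\,u .
\]
The number $R_d$ and the strategy are computable uniformly in $d$, $y$ and $u$.
\end{lem}

\begin{proof}
For $d=0$, place one token at $y$. An answer provides an interval of length $u$ in $D(y)$.

Assume the claim for $d$ and put $\rho=1+d/8$. Let $m$ be the least power of two with $m\ge4\rho$, and put
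\[
R_{d+1}=2mR_d,\qquad s=mR_du .
\]
A \emph{bin} is an interval $[is,(i+1)s)$ with $i$ an integer. We play $2m$ subgames of level $d$, one after another. When a subgame is completed, it yields a set of measure $\rho R_du\le s/4$, and we then either \emph{accept} or \emph{reject} it.

\emph{Where the subgames are played.} We keep two integers $a<b$, initially $0$ and $2^{2m}$. The next subgame has root $y0^h1$, where $h=(a+b)/2$. If it is accepted we set $b=h$, and otherwise we set $a=h$. The roots are pairwise incomparable, so the resulting sets are disjoint. At the end, the string $v=y0^b$ is a prefix of every accepted root and is incomparable with every rejected root.

\emph{Which subgames are rejected.} A bin is \emph{spoiled} once it meets the set of a rejected subgame. We reject a subgame exactly when accepting it would make the accepted sets cover more than three quarters of some unspoiled bin. Hence the accepted sets never cover more than three quarters of an unspoiled bin.

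Each rejection spoils a new bin. More than half of that bin is already covered by accepted sets, since the new set has measure at most $s/4$. The accepted sets have total measure at most $2\rho s$. So there are fewer than $4\rho\le m$ rejections, and at least $m$ subgames are accepted.

\emph{The gain.} When the last accepted subgame placed its last token, at least $mR_d$ tokens lay at extensions of $v$. The answer to that token gave a description $p$ of $v$ with $2^{-|p|}\ge s$. As $s$ is a power of two, $[p]$ contains a bin $I$. This bin lies in $D(v)$, so it is disjoint from all rejected sets and is unspoiled. Therefore at least a quarter of $I$ lies outside all $2m$ sets. Adding a part of $I$ of measure $s/4$ to their union gives a subset of $D(y)$ of measure
\[
2m\rho R_du+s/4=(\rho+1/8)R_{d+1}u. \qedhere
\]
\end{proof}

\subsection{Tournaments}

Fix an integer $c\ge1$. Let $d$ be least with $1+d/8\ge2^{2c+1}$, and let $R=R_d$. Put
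\[
m_j=2^{c(R-j)}\quad(1\le j\le R),\qquad T_c=m_1+\dots+m_R .
\]

\begin{defi}[Tournaments]
A \emph{$c$-tournament} at a string $x$ with rational mass $W>0$ has $T_c$ tokens, each of mass $w=W/T_c$. It starts $m_1$ games of level $d$ at pairwise incomparable proper extensions of $x$. Their unit $u$ is the largest power of two not exceeding $2^{-c}w$.

In round $j$, each of the $m_j$ surviving games places its $j$th token. If $j<R$, we then wait until $m_{j+1}$ of these tokens are answered. The corresponding $m_{j+1}$ games survive to the next round, and the others place no further tokens.
\end{defi}

The tokens are numbered $1,\dots,T_c$ in advance, round by round. If a wait never ends, the later tokens are never placed. Call a token \emph{ignored} if it is placed but never answered. Call it \emph{decisive} if it is ignored or belongs to a completed game.

\begin{lem}[Properties of a tournament]\label{tour}
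In every $c$-tournament:
\begin{enumerate}
\item[\textup{(i)}] the mass of the tokens never placed is at most $2^{2-c}$ times the mass of the ignored tokens;
\item[\textup{(ii)}] at least one token is decisive;
\item[\textup{(iii)}] if a game with root $y$ is completed, then $|D(y)|\ge2^cRw$;
\item[\textup{(iv)}] if a token at $z$ is ignored, then for some $v\preceq z$ the tokens placed at extensions of $v$ have total mass greater than $2^{c-\Km(v)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that the wait after round $j$ never ends. Then more than $m_j-m_{j+1}\ge m_j/2$ tokens are ignored, and at most $2m_{j+1}=2^{1-c}m_j$ tokens are never placed. This proves (i), and also (ii) in this case. If all waits end, the single token of round $R$ is either ignored or completes its game, so it is decisive.

For (iii), Lemma \ref{game} and $u>2^{-c-1}w$ give $|D(y)|\ge2^{2c+1}Ru\ge2^cRw$. For (iv), some $v\preceq z$ satisfies $2^{-\Km(v)}<j(v)u\le2^{-c}j(v)w$.
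\end{proof}

\section{Proofs of the main results}\label{proofs}

We use the following standard facts; see \cite{DH,SUV}.
\begin{itemize}
\item A lower semicomputable semimeasure is the limit of a computable nondecreasing sequence of finite semimeasures, and the atoms of its limit measure are computable streams.
\item If $Q$ is a semimeasure and $\nu$ is a probability measure, then $Q(X\restr_n)/\nu(X\restr_n)$ is bounded for $\nu$-almost every $X$.
\item The first $m$ bits of $\Omega$ decide which programs of length at most $m$ halt on the universal prefix-free machine. Moreover $\Omega\oplus Z$ is Martin-L\"of random for Lebesgue-almost every $Z$.
\end{itemize}

\subsection{Proof of Theorem \ref{prob}}

Put $\delta=\eps/6$, and assume without loss of generality that $\delta$ is rational.

\textbf{Removing the large atoms.}
Choose atoms $A_1,\dots,A_k$ of $\bar\mu$ and dyadic rationals $0<\alpha_j<\bar\mu(\{A_j\})$ such that $\sum_j\alpha_j$ is within less than $\delta$ of the total atomic mass. Reserve intervals of lengths $\alpha_j$ at the right end of $[0,1)$. On oracles in the $j$th interval the sampler prints $A_j$. A bounded number of oracle bits tells which case we are in.

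It remains to sample the semimeasure $\mu(x)-\sum\{\alpha_j: x\prec A_j\}$ using the remaining interval $J$. It is lower semicomputable, and from now on we call it $\mu$. The atoms of its limit measure have total mass less than $\delta$. Let $(\mu_t)$ be its finite approximations, with $\mu_t(\lambda)=|J|$.

\textbf{The construction.}
The numbers $m_n=\sum_{|x|=n}\mu(x)$ decrease to the total mass $\bar m$ of $\bar\mu$. Fix a rational $q$ and a length $\ell$ with
\[
q<\bar m\le m_\ell<q+\delta .
\]
We compute increasing sequences $(n_i)$, $(t_i)$ and labellings $\Lambda_i$ of $J$. Each $\Lambda_i$ realises $\mu_{t_i}$ truncated to depth $n_i$. Initially $n_0=t_0=0$ and all of $J$ has the empty label.

Suppose that $\Lambda_i$ has $p$ pieces. Search for $n>\max(n_i,\ell)$ and $t>t_i$ such that
\begin{enumerate}
\item[(1)] $\sum_{|y|=n}\mu_t(y)>q$;
\item[(2)] any $p+2^{n_i+1}$ strings of length $n$ have total $\mu_t$-mass less than $\delta$.
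\end{enumerate}
The search succeeds. Indeed, the $\mu$-mass of a set of strings of length $n$ exceeds its $\bar\mu$-mass by at most $m_n-\bar m$, which tends to $0$. Also, the largest mass that the atomless part of $\bar\mu$ gives to a cylinder of length $n$ tends to $0$. So for large $n$, condition (2) holds for every $t$. Condition (1) then holds for large $t$.

Put $n_{i+1}=n$ and $t_{i+1}=t$, and obtain $\Lambda_{i+1}$ from Lemma \ref{refine}. By (2) and Lemma \ref{refine}(ii), for every $i\ge1$:
\begin{equation}\label{split}
\text{the sets $\Lambda_i[x]$ with $|x|=n_i$ that are not intervals have total measure less than $\delta$.}
\end{equation}

On input $n$ and oracle $Y\in J$, the sampler considers in turn each $i$ with $n_i\ge n$. It reads $Y$ until the label under $\Lambda_i$, truncated to $n$ symbols, is determined by the bits read. If this truncated label has length $n$, it is the output. Otherwise the sampler goes on to $i+1$. Since labels are only ever extended and $|\Lambda_i[x]|\to\mu(x)$, this is a sampler for $\mu$.

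\textbf{The verification.}
Fix $b$ with $2^{-b}\le\delta$, and let $n_i<n\le n_{i+1}$ with $i\ge1$. The oracles in $J$ that yield an output on input $n$ have measure $m_n<q+\delta$. We discard six sets of them, each of measure at most $\delta$.

First discard those whose label under $\Lambda_{i+1}$ is shorter than $n$. By (1), the others have measure greater than $q$. Second, discard those whose label under $\Lambda_i$ is shorter than $n_i$. They have measure at most $m_{n_i}-q<\delta$. Third, discard those in the sets mentioned in \eqref{split}.

Each remaining oracle lies in one of the sets
\[
I_v=\Lambda_{i+1}[v]\cap\Lambda_i[v\restr_{n_i}],\qquad |v|=n,
\]
and this set is an interval by Lemma \ref{refine}(i). Fourth, discard the intervals with $|I_v|<2^{-b}\M(v)$. Their total length is at most $2^{-b}$. Fifth and sixth, discard from each interval $I_v$ the parts of length $2^{-b}|I_v|$ at its left and right ends.

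For an oracle $Y\in I_v$ that has not been discarded, every dyadic interval that contains $Y$ and has length at most $2^{-2b}\M(v)$ lies inside $I_v$. The first labelling that the sampler considers is $\Lambda_{i+1}$. So it outputs $v$ after reading at most $\KM(v)+2b+1$ bits, or the bounded number needed to exclude the reserved intervals if that is larger.

This proves the theorem for $n>n_1$. For each of the finitely many remaining $n$, the measure of the halting computations with oracle-use greater than $c$ tends to $0$ as $c$ grows. So it suffices to increase $c$. \qed

\subsection{Proof of Corollary \ref{cor}}

Apply Theorem \ref{prob} to $\M$. Call $Y$ \emph{exceptional at $n$} if it belongs to the event in that theorem.

The halting computations of a sampler form a monotone machine. So there is $c'$ such that an oracle which is not exceptional at $n$ can only output strings with $\Km(x)\le\KM(x)+c'$. Hence the strings of length $n$ that violate this inequality have $\M$-mass at most $\eps$. Since $\bar\M\le\M$, this proves (a).

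By Fatou's lemma, the oracles that are exceptional at all large $n$ have measure at most $\eps$. Almost every oracle is Martin-L\"of random, and the infinite outputs of $\Phi$ are distributed according to $\bar\M$. So (b) holds outside a set of $\bar\M$-measure $\eps$. As $\eps$ is arbitrary, (b) follows. \qed

\subsection{Proof of Theorem \ref{fail}}

Choose $c_0\ge1$ with $10\cdot2^{-c_0}\le\eps$. Fix a computable sequence $c(0),c(1),\dots$ of integers that are at least $c_0$, in which each such integer occurs infinitely often.

\textbf{The construction.}
We enumerate a tree of \emph{states}, in stages and alongside the enumeration of $U$. A state $(x,W,i)$ consists of a string, a mass and a generation. The initial state is $(\lambda,1,0)$. Each state acts at the stage after it is created.

When $(x,W,i)$ acts, put $c=c(i)$. Look for the most recent token of a $c$-tournament on the line of descent of this state, including the token that created it.
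\begin{itemize}
\item If there is such a token and it has not been answered yet, the state has the single child $(x0,W,i+1)$.
\item Otherwise the state starts a $c$-tournament at $x$ with mass $W$. Whenever a token is placed at a string $z$, it creates the child $(z,W/T_c,i+1)$.
\end{itemize}
The children of a state lie at pairwise incomparable proper extensions of its string.

The probabilistic machine simulates this deterministic process and follows one line of descent, extending its output to the string of each state that it reaches. On reaching a $c$-tournament, it draws one of the $T_c$ token numbers uniformly at random and waits for that token to be placed.

Let $a(v)$ be the probability that its output extends $v$. Then $a$ is a source. The machine reaches each state with probability equal to the mass of the state. In particular, at the root $y$ of a completed game we have $a(y)=Rw$, in the notation of Lemma \ref{tour}.

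\textbf{The verification.}
Fix $c\ge c_0$. We bound three events.

\emph{The machine waits forever in a $c$-tournament.} No $c$-tournament is ever started below an ignored token of a $c$-tournament. So these tokens lie at pairwise incomparable strings, and their total mass is at most $1$. Summing Lemma \ref{tour}(i) over all $c$-tournaments shows that the event has probability at most $4\cdot2^{-c}$.

\emph{The output passes through the root of a completed game of a $c$-tournament.} By Lemma \ref{tour}(iii), each such root $y$ has $a(y)\le2^{-c}|D(y)|$. The prefix-minimal ones are pairwise incomparable, so their sets $D(y)$ are disjoint. The event has probability at most $2^{-c}$.

\emph{The machine enters infinitely many $c$-tournaments and never draws a decisive token in one.} Which token numbers are decisive does not depend on the choices of the machine. By Lemma \ref{tour}(ii), the probability of entering at least $j$ such tournaments and drawing no decisive token in the first $j$ is at most $(1-1/T_c)^j$. So the event has probability $0$.

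With probability at least $1-\sum_{c\ge c_0}5\cdot2^{-c}\ge1-\eps$, none of these events occurs for any $c$. Consider such a run. Its output $X$ is infinite. We claim that for every $c\ge c_0$ it passes through an ignored token of a $c$-tournament.

Suppose not. Then each token that the run draws in a $c$-tournament is eventually answered. A state of generation $i$ acts no earlier than stage $i$, and $c(i)=c$ for infinitely many $i$. So the run enters infinitely many $c$-tournaments. It therefore draws a decisive token in one of them. That token is not ignored, so it belongs to a completed game. This is the second event, a contradiction.

By Lemma \ref{tour}(iv), for every $c\ge c_0$ some prefix $v$ of $X$ satisfies $a(v)>2^{c-\Km(v)}$. Since $\M$ dominates $a$, this gives $\Km(v)-\KM(v)>c-O(1)$, with a constant that does not depend on $c$. \qed

\subsection{Proof of Theorem \ref{slow}}

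Choose a computable sequence $0=n_0<n_1<\cdots$ with $g(n_i)\ge i^2$. Let $(\M_t)$ be the finite approximations to $\M$.

\textbf{A measure that needs little advice.}
Put $\sigma_i=\sum_{|y|=n_{i+1}}\M(y)$. For each $j\le2^i$ there is a program of length $3i+O(1)$ which halts exactly when $\sigma_i>j2^{-i}$. So from the first $3i+O(1)$ bits of $\Omega$ we can compute a stage $t_i$ such that $\M_{t_i}$ is positive on all strings of length $n_{i+1}$ and
\[
\sum_{|y|=n_{i+1}}\big(\M(y)-\M_{t_i}(y)\big)\le2^{-i}.
\]
For $|x|\le n_{i+1}$, let $\beta_i(x)$ be the sum of $\M_{t_i}(y)$ over the extensions $y$ of $x$ of length $n_{i+1}$. Define a probability measure $\nu$ by $\nu(\lambda)=1$ and
\[
\nu(x)=\nu(x\restr_{n_i})\,\frac{\beta_i(x)}{\beta_i(x\restr_{n_i})}\qquad\text{for } n_i<|x|\le n_{i+1}.
\]
Its values up to length $n_{i+1}$ are rationals, computable from $3i+O(1)$ bits of $\Omega$.

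We claim that every $\nu$-null set is $\bar\M$-null. Put
\[
e_i(X)=1-\M_{t_i}(X\restr_{n_{i+1}})/\M(X\restr_{n_{i+1}})\in[0,1).
\]
Since $\beta_i\le\M$, induction gives
\[
\nu(X\restr_{n_i})\ge\M(X\restr_{n_i})\prod_{j<i}\big(1-e_j(X)\big).
\]
We have $\int e_i\,d\bar\M\le2^{-i}$, so the infinite product is positive for almost every $X$. Let $B_C$ be the set of streams for which it is at least $1/C$. Any open set $V$ is a disjoint union of cylinders with lengths among the $n_i$, and so $\bar\M(V\cap B_C)\le C\nu(V)$. The claim follows. It therefore suffices to prove (a) and (b) for $\nu$-almost every $X$.

Let $(I_x)$ be the nested intervals of arithmetic coding for $\nu$, so that $|I_x|=\nu(x)$.

\textbf{Part (a).}
Let $Z$ be uniformly distributed, and let $X$ be the stream with $Z\in I_{X\restr_n}$ for all $n$. Then $X$ has distribution $\nu$. The probability that $Z$ lies within $2^{-K(x)}$ of an endpoint of $I_x$ is at most $4\cdot2^{-K(x)}$, which is summable over $x$. So almost surely, for all large $n$, the first $K(X\restr_n)$ bits of $Z$ name a dyadic interval inside $I_{X\restr_n}$.

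Consider a decoder with two input tapes, holding $\Omega$ and $Z$. For $n=1,2,\dots$ in turn, it reads the further bits of $\Omega$ needed to compute the intervals $I_x$ with $|x|=n$. It then reads $Z$ until the bits read name a subinterval of one of them, which determines $X\restr_n$. Let $Y$ list all these bits in the order in which they are read.

The next tape to be read is determined by the bits already read. Hence $Y$ computes $X$. For large $n$ with $n_i<n\le n_{i+1}$, the oracle-use is at most
\[
K(X\restr_n)+3i+O(1)\le K(X\restr_n)+g(n).
\]
For the same reason, when both tapes are filled uniformly at random, the list begins with a given string $p$ with probability at most $2^{-|p|}$. So a Martin-L\"of test that captures $Y$ pulls back to one that captures $\Omega\oplus Z$. Thus $Y$ is almost surely Martin-L\"of random.

\textbf{Part (b).}
Let $n_i<|x|\le n_{i+1}$. The interval $I_x$ contains a dyadic interval of length at least $\nu(x)/4$. A monotone machine can read a self-delimiting code for $i$, then $3i+O(1)$ bits of $\Omega$, and then the name of this interval. Hence $\Km(x)\le-\log\nu(x)+O(i)$. For $\nu$-almost every $X$ the ratio $\M/\nu$ is bounded along $X$, so $-\log\nu(X\restr_n)\le\KM(X\restr_n)+O(1)$. Since $g(n)\ge i^2$, part (b) follows. \qed

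\subsection{Proof of Proposition \ref{gran}}

The argument uses the link between oracle-use and granular betting from \cite{BLT}. As $P$ is computable, $\KM\le-\log P+O(1)$. Fix an oracle machine and an integer $c\ge0$, and for nonempty $x$ put
\[
f(x)=\lceil-\log P(x)+\alpha\log|x|\rceil+c .
\]
This function is nondecreasing along branches. Let $Q(x)$ be the measure of the oracles from which the machine computes each nonempty prefix $x'$ of $x$ with oracle-use at most $f(x')$. Then $Q$ is a semimeasure, and $Q(x)$ is a multiple of $2^{-f(x)}$. It suffices to show that $Q$ eventually vanishes along $P$-almost every stream.

If $Q(z1)>0$ then $Q(z0)<Q(z)$, and hence $Q(z0)\le Q(z)-2^{-f(z0)}$. Now let $|x|=N$ and $Q(x)\le BP(x)$, for a constant $B$. For $j\le N$ we have $P(x0^j)\ge P(x)/2$, and so
\[
2^{-f(x0^j)}\ge 2^{-c-3}N^{-\alpha}P(x).
\]
Therefore at most $2^{c+3}BN^\alpha$ values $j<N$ have $Q(x0^j1)>0$. For large $N$, at least $N/2$ values $j<N$ have $Q(x0^j1)=0$. Given $x$, each of these strings has probability at least $1/(4N+2)$. So $Q$ vanishes by length $2N$ with conditional probability at least $1/12$.

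Applying this with $N=2^i$ for all large $i$ shows that the streams along which $0<Q/P\le B$ form a $P$-null set. Since $Q/P$ is almost surely bounded, the proposition follows. \qed

\section{Concluding remarks and open problems}\label{end}

For streams printed by probabilistic machines, the coding theorem holds with constant overhead at each length with high probability. Along a whole stream the overhead can be unbounded, although for monotone codes it almost surely stays below each computable, nondecreasing and unbounded function. These results concern typical streams. They do not determine the worst-case size of $\Km-\KM$, and they leave the following questions unanswered.

\textbf{Constant overhead over prefix-free complexity.}
Can $g$ in Theorem \ref{slow}(a) be replaced by a constant? For a computable measure it can, since the proof then needs no advice. Tournaments do not directly give a counterexample for general sources. They must be repeated many times along each stream, whereas the total weight $\sum_x2^{-K(x)}$ available to them is finite.

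\textbf{Resource bounds.}
The sampler of Theorem \ref{prob} waits for probabilities to settle and for the source to spread out, and we have no useful bound on its running time. Resource-bounded forms of the Ku\v{c}era--G\'acs theorem have been obtained in \cite{NST}. It would be interesting to know under which assumptions an efficient sampler can be replaced by an efficient one that reads a nearly optimal number of bits at each length.

\begin{thebibliography}{99}\small
\bibitem{BD} G.~Barmpalias and R.~Downey. Kobayashi compressibility. \emph{Theoret. Comput. Sci.} 675, 2017.
\bibitem{BLP} G.~Barmpalias and A.~Lewis-Pye. Compression of data streams down to their information content. \emph{IEEE Trans. Inform. Theory} 65, 2019.
\bibitem{BLT} G.~Barmpalias, A.~Lewis-Pye and J.~Teutsch. Lower bounds on the redundancy in computations from random oracles via betting strategies with restricted wagers. arXiv:1602.07113, 2016.
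\bibitem{BS} G.~Barmpalias and A.~Shen. The Ku\v{c}era--G\'acs theorem revisited by Levin. arXiv:2111.00516, 2021.
\bibitem{Day} A.~R.~Day. Increasing the gap between descriptional complexity and algorithmic probability. \emph{Trans. Amer. Math. Soc.} 363, 2011.
\bibitem{DH} R.~Downey and D.~Hirschfeldt. \emph{Algorithmic Randomness and Complexity}. Springer, 2010.
\bibitem{Gacs} P.~G\'acs. On the relation between descriptional complexity and algorithmic probability. \emph{Theoret. Comput. Sci.} 22:71--93, 1983.
\bibitem{HH} T.~S.~Han and M.~Hoshi. Interval algorithm for random number generation. \emph{IEEE Trans. Inform. Theory} 43, 1997.
\bibitem{KY} D.~E.~Knuth and A.~C.~Yao. The complexity of nonuniform random number generation. In \emph{Algorithms and Complexity}. Academic Press, 1976.
\bibitem{Lev} L.~A.~Levin. On the notion of a random sequence. \emph{Soviet Math. Dokl.} 14, 1973.
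\bibitem{LV} M.~Li and P.~Vit\'anyi. \emph{An Introduction to Kolmogorov Complexity and Its Applications}. Springer, third edition, 2008.
\bibitem{NST} S.~Nandakumar, Akhil~S and C.~S.~Tiwari. Resource bounded Ku\v{c}era--G\'acs theorems. arXiv:2605.21546, 2026.
\bibitem{RS} A.~Rumyantsev and A.~Shen. Probabilistic constructions of computable objects and a computable version of Lov\'asz local lemma. \emph{Fund. Inform.} 132, 2014.
\bibitem{SUV} A.~Shen, V.~A.~Uspensky and N.~Vereshchagin. \emph{Kolmogorov Complexity and Algorithmic Randomness}. Amer. Math. Soc., 2017.
\bibitem{Vyu} V.~V.~V'yugin. The algebra of invariant properties of binary sequences. \emph{Problems Inform. Transmission} 18, 1982.
\bibitem{ZL} A.~K.~Zvonkin and L.~A.~Levin. The complexity of finite objects and the development of the concepts of information and randomness by means of the theory of algorithms. \emph{Russian Math. Surveys} 25, 1970.
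\end{thebibliography}

\end{document}
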